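# Spatial populations with seed-bank: emergent isotropy under renormalisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the renormalisation transformation of hierarchically interacting populations, with or without seed-bank, when the state of a colony lies in a bounded convex set $D\subset\mathbb R^m$ and resampling is given by a diffusion matrix $w$. For $m\ge2$, earlier convergence theorems rely on a special algebraic form of $w$ or of its zero set. We assume only that $w$ is elliptic in $D$, vanishes on $\partial D$, and has a bounded ratio of eigenvalues.

We prove that in the clustering regime *isotropy emerges*. The rescaled orbit is attracted by the finite-dimensional family $G_\Sigma\Sigma$, where $\Sigma$ is a constant matrix and $G_\Sigma$ is the mean exit time from $D$ of Brownian motion with covariance $\Sigma$. If $w$ vanishes at most polynomially, then the orbit converges to a single member of this family at a polynomial rate, and the law of a colony converges to the corresponding harmonic measure.

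The result holds on every bounded convex domain for critical parameters, and on smooth convex domains also when the scaling constants grow geometrically. It proves the conjecture of Fleischmann and Swart for this class of matrices, including the case on the square that they observed numerically.

## 1 Background, goals and outline

### 1.1 Background

**Two types.** Dawson and Greven [3] showed that, in the hierarchical mean-field limit, the block averages of a system of interacting diffusions are again diffusions. Their diffusion functions are the iterates of a nonlinear averaging operator, the *renormalisation transformation*. On $[0,1]$ the rescaled iterates converge to $x(1-x)$ in the clustering regime [1].

Greven, den Hollander and Oomen [9] added a layered seed-bank, derived the modified transformation, and proved that the attractor does not change. Both convergence proofs rest on the fact that a law on $\{0,1\}$ is determined by its mean.

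**More than two types.** In higher dimension the mean no longer determines a law on the boundary. The renormalisation programme, surveyed in [11], has therefore advanced through special classes:

- matrices on the simplex that vanish only at the vertices, where the mean still suffices [5];
- isotropic matrices $g(x)\Sigma$, where harmonic functions replace the mean [12] (see also [16]);
- catalytic Wright-Fisher matrices, which have a branching representation [8];
- two-type branching matrices on the quadrant [4].

Fleischmann and Swart [8, Conjecture 2.7] conjectured that the rescaled iterates converge in general. They also simulated a continuous version of the transformation on the square. When $w$ vanishes on the whole boundary, they observed convergence to isotropic fixed points with a non-unique constant matrix [8, Section 2.2, case 6]. Up to rescaling, the same continuous flow governs the two-dimensional nonlinear stochastic heat equation [6, 7], and its vector-valued analysis is left open in [7].

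### 1.2 Goals

We have three goals:

1. Identify the attractor for anisotropic diffusion matrices on convex domains of any dimension.
2. Do so for the transformation with seed-bank, which contains the classical one, and without assuming that the equilibria defining it are unique.
3. Identify the limit law of a colony, the cluster process and the fixed shapes.

The starting point is that the transformation averages *all entries of $w$ against the same kernel*. Hence the cone spanned by the values of the iterates shrinks. We show that, away from a thin boundary layer, it shrinks to a ray. This needs a Harnack inequality that is uniform along the orbit, although no uniform regularity of the iterates is known. It also needs a proof that sharp corners of $D$ cannot impose their own anisotropy on the interior.

Several ingredients are borrowed. The moment relations are those of [1, 9], and the use of harmonic functions comes from [12]. Contraction of cones goes back to Birkhoff [2]. The measure estimate is due to Krylov and Safonov [15], and the weighted norm in Section 7 follows Hairer and Mattingly [10].

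### 1.3 Outline

**Part I** (Sections 2–3) contains the model and the results. **Part II** contains the proofs. Section 4 embeds the interaction chain in a continuous martingale, Section 5 proves the Harnack inequality, Section 6 controls the boundary, and Section 7 identifies the orbit.

# Part I. Model and main results

## 2 Introduction of model and basic properties

### 2.1 State space and diffusion matrices

Fix $m\ge2$ and a bounded open convex set $D\subset\mathbb R^m$. Put $d(x)=\operatorname{dist}(x,\partial D)$. For symmetric matrices, $|S|$ is the Frobenius norm and $S:S'=\operatorname{tr}(SS')$.

Let $\mathcal W$ be the class of Borel maps $w$ from $\bar D$ to the non-negative definite matrices such that, with $g=\operatorname{tr}w$:

- **(W1)** $w\ge\lambda gI$ for some $\lambda>0$;
- **(W2)** $g$ is bounded, is bounded away from $0$ on compact subsets of $D$, and $\sup_{\{d\le t\}}g\to0$ as $t\downarrow0$.

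For example, take any continuous positive definite matrix function on $\bar D$. Multiply it by $1-|x|^2$ on the ball, by $\prod_ix_i(1-x_i)$ on the cube, or by the product of all type frequencies on the simplex. The result lies in $\mathcal W$.

### 2.2 Renormalisation transformation

Fix $E_k,c_k,e_k>0$ and $K_k\ge0$ for $k\in\mathbb N_0$. In [9], $c_k$ is a migration rate, $K_k$ and $e_k$ are the size and the exchange rate of the $k$-th seed-bank, and $E_k=(1+\sum_{l<k}K_l)^{-1}$. The model without seed-bank has $K_k=0$ and $E_k=1$.

The matrix version of the effective process of [9, Section 4.2] on level $k$, with drift centre $\theta\in\bar D$, is
$$
\begin{aligned}
dx&=E_k\big[c_k(\theta-x)\,dt+\sqrt{w_k(x)}\,dW+K_ke_k(y-x)\,dt\big],\\
dy&=e_k(x-y)\,dt .
\end{aligned}\tag{2.1}
$$
A *stationary solution* is a shift-invariant law on $C(\mathbb R,\bar D^2)$ that solves the associated martingale problem.

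**Definition 2.1 [Orbit].** An *orbit* of $w$ is a sequence $w_0=w,w_1,\dots$ constructed as follows. Given $w_k$, choose a stationary solution of (2.1) for each $\theta$, in a Borel way. Let $P_k(\theta,\cdot)$ be the law of $x(0)$, and put
$$
w_{k+1}(\theta)=(P_kw_k)(\theta)=\int w_k(x)\,P_k(\theta,dx).\tag{2.2}
$$

Whenever the equilibria are unique, $w_n$ is the usual iterate $\mathcal F^{(n)}w$.

**Proposition 2.2 [Existence].** Every $w\in\mathcal W$ has an orbit. Every orbit stays in $\mathcal W$, with the same $\lambda$.

The *interaction chain* is the Markov chain $M_n,M_{n-1},\dots,M_0$ in which $M_k$ has conditional law $P_k(M_{k+1},\cdot)$. We write $\mathbb P_{n,x}$ when $M_n=x$. Here $M_k$ stands for the active $k$-block average, and $M_0$ for a single colony.

### 2.3 Clustering coefficients

As in [9], put
$$
a_k=\frac{E_k}{2c_k}\,\frac{E_kc_k+e_k}{E_kc_k+e_k+E_kK_ke_k},\qquad A_n=\sum_{k<n}a_k .
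$$
We assume throughout that
$$
A_n\to\infty,\qquad \bar\beta=\sup_kE_kK_k<\infty,\qquad \Lambda=\sup_{k\ge1}A_{k+1}/A_k<\infty.\tag{2.3}
$$
The first condition is the clustering criterion. The other two hold for all asymptotically polynomial and all pure exponential parameters in [9].

## 3 Main results: orbit and cluster formation

Let $\mathcal S$ be the set of symmetric matrices $\Sigma\ge\lambda I$ with trace $1$. For $\Sigma\in\mathcal S$, define $G_\Sigma$ and $H_\Sigma f$ by
$$
\tfrac12\Sigma:\nabla^2G_\Sigma=-1,\quad G_\Sigma|_{\partial D}=0,\qquad
\Sigma:\nabla^2H_\Sigma f=0,\quad H_\Sigma f|_{\partial D}=f|_{\partial D}.
$$

**Theorem 3.1 [Emergent isotropy].** Assume (2.3) and at least one of the following:

- **(I)** $a_n/A_n\to0$;
- **(II)** $\partial D$ is of class $C^2$.

Let $(w_n)$ be any orbit of any $w\in\mathcal W$.

(a) There are $\Sigma_n\in\mathcal S$ such that, for every $f\in C(\bar D)$,
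$$
\|A_nw_n-G_{\Sigma_n}\Sigma_n\|_\infty\to0,\qquad
\sup_{x\in\bar D}\big|\mathbb E_{n,x}f(M_0)-H_{\Sigma_n}f(x)\big|\to0 .
$$

(b) Suppose in addition that $\operatorname{tr}w\ge c\,d^{\,q}$ for some $c>0$ and $q\ge1$. Then there are $\Sigma\in\mathcal S$, $\kappa>0$ and $C<\infty$ such that
$$
\|A_nw_n-G_\Sigma\Sigma\|_\infty\le CA_n^{-\kappa},
$$
and $\mathbb E_{n,x}f(M_0)\to H_\Sigma f(x)$ uniformly in $x$ for every $f\in C(\bar D)$.

Thus all that survives of $w$ on large scales is one constant matrix. Condition (I) covers all asymptotically polynomial parameters in the clustering regime. These include the parameters that mimic two-dimensional migration.

**Corollary 3.2 [Cluster process].** Assume (I) and the hypothesis of (b). Put $k_n(t)=\max\{k:A_k\le e^{-t}A_n\}$. Under $\mathbb P_{n,x}$, the process $(M_{k_n(t)})_{t\ge0}$ converges in Skorohod space to the diffusion with generator $\frac12G_\Sigma\,\Sigma:\nabla^2$, started at $x$ and absorbed at $\partial D$.

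**Corollary 3.3 [Fixed shapes].** For $\gamma>0$, the transformation (2.2) maps $\gamma G_\Sigma\Sigma$ to $\gamma(1+a_k\gamma)^{-1}G_\Sigma\Sigma$. Conversely, suppose that $\partial D$ is $C^2$ and that, for some parameters, (2.2) maps $w\in\mathcal W$ to a multiple of itself. Then $w$ is a multiple of some $G_\Sigma\Sigma$.

In particular, every $\Sigma\in\mathcal S$ occurs as a limit.

**Remark 3.4 [The Fleischmann-Swart conjecture].** Without seed-bank, $A_nw_n$ equals the rescaled iterate $s_nF^{(n)}w$ of [8], whose diffusion matrices are half of ours. The limit $w^*=G_\Sigma\Sigma$ satisfies $\frac12(w^*:\nabla^2)w^*+w^*=0$ in $D$. By Corollary 3.3 it also satisfies their discrete fixed-point equation. So part (b) proves the conjecture for these matrices on all bounded convex domains when $s_{n+1}/s_n\to1$, and on $C^2$ convex domains when this ratio has any finite limit.

**Remark 3.5 [Scope].** The results concern the transformation and the interaction chain. We do not prove that the block averages of the matrix-valued system converge to this chain as the order of the hierarchical group tends to infinity. That step needs a uniqueness theory for (2.1), which we have bypassed. We also do not treat geometric growth of $A_n$ on domains with corners, and we have no formula for $\Sigma$ in terms of $w$.

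# Part II. Preparations and proofs

Constants $c,C\in(0,\infty)$ may change from line to line. They never depend on levels or on starting points. We write $g_k=\operatorname{tr}w_k$ and $v_k=A_kg_k$, and $S_k=w_k/g_k$ on $D$.

## 4 Preparation: moment relations and embedded martingale

### 4.1 One level

Rescale time in (2.1) by $E_kc_k$. With $\beta=E_kK_k$, $\mu=e_k/(E_kc_k)$ and $b_k=E_k/c_k$, the equation becomes
$$
dx=(\theta-x)\,dt+\beta\mu(y-x)\,dt+dV,\qquad dy=\mu(x-y)\,dt.\tag{4.1}
$$
Here $V$ has continuous martingale increments, with $d\langle V\rangle=b_kw_k(x)\,dt$.

Let $(p,\tilde p)$ be the first column of $\exp\big(t\left(\begin{smallmatrix}-1-\beta\mu&\beta\mu\\ \mu&-\mu\end{smallmatrix}\right)\big)$. Since $x$ and $y$ are bounded,
$$
x(t)-\theta=\int_{-\infty}^tp(t-s)\,dV(s),\qquad y(t)-\theta=\int_{-\infty}^t\tilde p(t-s)\,dV(s).\tag{4.2}
$$
The function $p$ is a convex combination of decaying exponentials, and $\tilde p=(\mu e^{-\mu\,\cdot})*p$. Moreover,
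$$
\int_0^\infty p=\int_0^\infty\tilde p=1,\quad b_k\!\int_0^\infty p^2=a_k,\quad b_k\!\int_0^\infty(p-\tilde p)^2=\frac{a_k}{1+\mu},\quad p(t)\ge\frac{e^{-t}}{1+\beta}.\tag{4.3}
$$
The quadratic identities follow by solving the $2\times2$ Lyapunov equation. The inequality follows by comparison with a two-state chain killed at rate $1$ in both states. Note that $b_k\asymp a_k$.

By (4.2), $P_k(\theta,\cdot)$ has mean $\theta$ and covariance $a_kw_{k+1}(\theta)$.

We shall use the following observation. If a law on $\bar D$ has mean $x$ and covariance $\Gamma\ge\lambda(\operatorname{tr}\Gamma)I$, then
$$
\operatorname{tr}\Gamma\le\lambda^{-1}\operatorname{diam}(D)\,d(x).\tag{4.4}
$$
Indeed, the distance to the supporting hyperplane at a boundary point nearest to $x$ is affine on $\bar D$. It has mean $d(x)$ and values in $[0,\operatorname{diam}D]$, so its variance is at most $\operatorname{diam}(D)\,d(x)$.

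*Proof of Proposition 2.2.* Let $w_k\in\mathcal W$. Mollify it and multiply by the square of a smooth cutoff. This gives matrices $w^i$ with smooth square roots and compact support in $D$ that converge to $w_k$ almost everywhere. They are uniformly bounded, uniformly small near $\partial D$, and eventually uniformly elliptic on each compact subset of $D$.

The equation with $w^i$ has Lipschitz coefficients and preserves $\bar D^2$, because only the inward drift acts near the boundary. It therefore has a stationary solution, and these solutions are tight.

Krylov's estimate [13, Chapter 2] gives $\mathbb E\int_0^1|f(x(t))|\,dt\le C\|f\|_{L^{m+1}}$ for $f$ supported in a fixed compact subset of $D$. This holds uniformly in large $i$, and hence for limit points. Together with the smallness near $\partial D$, it lets us replace $w^i$ and $w_k$ by one continuous function at an arbitrarily small cost. So limit points solve the martingale problem. The same argument shows that the pairs formed by $\theta$ and a stationary solution make up a compact set. Hence a Borel selection exists.

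Averaging preserves (W1) and boundedness, and (4.4) gives $a_kg_{k+1}\le Cd$. If $a_kg_{k+1}(\theta)\le d(\theta)^2/8$, then $P_k(\theta,\cdot)$ gives mass at least $\frac12$ to $B(\theta,d(\theta)/2)$. In that case $g_{k+1}(\theta)$ is at least half the infimum of $g_k$ over this ball. This proves (W2). ∎

### 4.2 The embedded martingale

Given $M_{k+1}=\theta$, realise $M_k$ as $x(0)$ and put
$$
N_s=\theta+\int_{-\infty}^sp(-u)\,dV(u)=\mathbb E[x(0)\mid\mathcal F_s],\qquad s\in[-\infty,0].
$$
Concatenate these paths for $k=n-1,\dots,0$. The result is a continuous martingale $N$ in $\bar D$ that passes through $M_n,\dots,M_0$. On level $k$,
$$
d\langle N\rangle=b_kp(-s)^2w_k(x(s))\,ds.
$$
By stationarity, for bounded Borel $f$,
$$
\mathbb E_{n,x}\int_{\text{level }k}f(x(s))\,b_kp(-s)^2\,ds=a_k\,\mathbb E_{n,x}f(M_k).\tag{4.5}
$$
Since $\mathbb E_{n,x}w_k(M_k)=w_n(x)$, the increment $M_0-M_j$ has covariance $A_jw_n(x)$.

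Put $\delta_n=\sup_x\mathbb E_{n,x}d(M_0)$, which is non-increasing in $n$. By (4.4) and Jensen's inequality,
$$
(d(x)-\delta_n)_+^2\le v_n(x)=\mathbb E_{n,x}|M_0-x|^2\le Cd(x).\tag{4.6}
$$
Thus $\mathbb E_{n,x}g(M_0)\le C/A_n$, and (W2) gives $\delta_n\to0$. Under the hypothesis of (b), $\delta_n\le CA_n^{-1/q}$.

Fix a ball $B=B(x_0,r)$ with $B(x_0,100(1+\bar\beta)r)\subset D$. Put $B^*=B(x_0,50(1+\bar\beta)r)$ and $\ell_k^2=a_k/A_k$. By (4.6) there is a $k_0$ such that, for $k\ge k_0$,
$$
b_kg_k\le C\ell_k^2\ \text{ on }\bar D,\qquad v_k\ge c\ \text{ and }\ b_kw_k\ge c\ell_k^2I\ \text{ on }B^*.\tag{4.7}
$$
In particular, the trace of the quadratic variation of $N$ on level $k$ is at most $C_0\ell_k^2$ almost surely, for some constant $C_0$. We enlarge $k_0$ when necessary.

### 4.3 Three tools

**Lemma 4.1 [Krylov-Safonov].** Let $Z$ be an Itô process with $|Z_0|\le\frac12$, and let $\tau$ be its exit time from the unit ball. Suppose that up to $\tau\wedge1$ the drift is bounded by $R$ and the diffusion matrix lies between $R^{-1}I$ and $RI$. If $\Gamma\subset[0,1]\times B(0,1)$ is Borel with $|\Gamma|\ge\eta$, then
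$$
\mathbb E\int_0^{\tau\wedge1}1_\Gamma(t,Z_t)\,dt\ge c(m,R,\eta)>0 .
$$

See [15], and the section on time spent in space-time sets of small measure in [14]. The coefficients need only be progressively measurable. The drift can be removed by Girsanov's theorem. We use the lemma after rescaling, and conditionally on the past.

**Lemma 4.2 [Small balls].** Let $Z$ be a continuous martingale with $d\langle Z\rangle\ge\lambda I\,d\operatorname{tr}\langle Z\rangle$ and $\operatorname{tr}\langle Z\rangle_\infty\le v$. Then $\mathbb P(\sup|Z-Z_0|<\rho\mid\mathcal F_0)\ge e^{-Cv/\rho^2}$.

*Proof.* Take $\rho=1$ and $Z_0=0$. Let $u=(1-|z|^2)_+$. For $S\in\mathcal S$,
$$
S:\nabla^2(u^3)\ge6u(4\lambda|z|^2-u)\ge-Cu^3.
$$
So $e^{C\operatorname{tr}\langle Z\rangle}u(Z)^3$ is a submartingale. Stop it at the unit sphere. ∎

The third tool is *thickening*. For $\eta_0>0$ put
$$
\Gamma^{h}=\{z:|\Gamma\cap B(z,h)|\ge\eta_0|B(z,h)|\}.
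$$
If $\Gamma\subset B(z_0,\rho)$ and $h\le\rho$, then by Fubini's theorem
$$
\Gamma^h\subset B(z_0,2\rho),\qquad|\Gamma^h|\ge|\Gamma|-\eta_0|B(z_0,2\rho)|.\tag{4.8}
$$

## 5 Proofs: a Harnack inequality along the orbit

### 5.1 One level

**Lemma 5.1 [Equilibria charge sets of positive density].** For $R\ge1$ and $\eta>0$ there is a $c>0$ with the following property. Let $k\ge k_0$, $\theta\in B(x_0,3r)$, $\rho\le3r$ and $R^{-1}\le\rho/\ell_k\le R$. If $\Gamma\subset B(\theta,\rho)$ is Borel with $|\Gamma|\ge\eta\rho^m$, then $P_k(\theta,\Gamma)\ge c$.

*Proof.* The drift of $x$ is large when $\mu$ is large. We therefore steer a slow variable first, and $x$ afterwards.

**1.** We claim that
$$
\mathbb P\big(|x(0)-\theta|\le\rho,\ |y(0)-\theta|\le\rho\big)\ge c.\tag{5.1}
$$
Since $p$ is decreasing with integral $1$, we have $p(t)\le1/t$. Hence $\tilde p(t)\le p(t/2)+\mu e^{-\mu t/2}\le3/t$, and so $\int_T^\infty(p^2+\tilde p^2)\le4/T$. For $T=T(R)$ large, the contributions of $(-\infty,-T]$ to (4.2) at $t=0$ are therefore both at most $\rho/2$ with probability at least $\frac12$.

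By Lemma 4.2, $\sup_{[-T,0]}|V-V(-T)|\le\rho/4$ with conditional probability at least $c$. On this event, integration by parts bounds the remaining contributions by $\rho/2$. Here we use that $p(0)=1$, that $\tilde p(0)=0$, and that $p,\tilde p$ have total variation at most $1$ and $2$. This proves (5.1).

**2.** Put $z=(x+\beta y)/(1+\beta)$. Then
$$
(1+\beta)\,dz=(\theta-x)\,dt+dV,\qquad dy=\mu(1+\beta)(z-y)\,dt,\qquad x=(1+\beta)z-\beta y.\tag{5.2}
$$
Start from the event in (5.1). Until $z$ leaves $B(\theta,2\rho)$, also $y$ stays in this ball. Hence $|x-\theta|\le4(1+\bar\beta)\rho$ and $x\in B^*$. During this time $z$ has drift $O(\rho)$ and diffusion matrix comparable to $\rho^2I$.

Put $h=\rho/\sqrt{1+\mu}$. Choose $\eta_0=\eta_0(\eta)$ in (4.8) so that $|\Gamma^h|\ge\eta\rho^m/2$. Lemma 4.1 and stationarity give
$$
\mathbb P\big(z(0)\in\Gamma^h,\ |x(0)-\theta|\le4(1+\bar\beta)\rho\big)\ge c_1>0.
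$$

**3.** By (4.3), $\mathbb E|x(0)-y(0)|^2\le Ch^2$. Hence, for $R'$ large, we may add the condition $|x(0)-y(0)|\le R'h$ and keep probability $c_1/2$.

On the resulting event put $h'=h+|x(0)-z(0)|$. Then $h\le h'\le(1+R')h$. The ball $B(x(0),h')$ lies in $B(\theta,11(1+\bar\beta)\rho)\subset B^*$, and $\Gamma$ has density at least $c$ in it.

While $x$ stays in this ball, $|y-x|\le Ch$, because $y$ is an average of $y(0)$ and of later values of $x$. So $x$ has drift $O((1+\mu)h)$ and diffusion matrix comparable to $(1+\mu)h^2I$. Apply Lemma 4.1 on the time interval $[0,(1+\mu)^{-1}]$. It shows that the expected fraction of this interval that $x$ spends in $\Gamma$ is at least $c$. By stationarity this fraction equals $P_k(\theta,\Gamma)$. ∎

### 5.2 Many levels

A *solution from level $j$* is a sequence of bounded Borel functions $(u_k)_{k\ge j}$ with $u_{k+1}=P_ku_k$. Constants, $(g_k)$ and the entries of $(w_k)$ are solutions.

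**Proposition 5.2 [Weak Harnack inequality].** Let $j\ge k_0$ and $2\le A_n/A_j\le2\Lambda$. Let $u,u'$ be non-negative solutions from level $j$ with $u_j+u_j'\ge g_j$. Then $u_n\ge c/A_n$ on all of $B$, or $u_n'\ge c/A_n$ on all of $B$.

*Proof.* By (4.7), $u_k+u_k'\ge2c_0/A_n$ on $B$ for $j\le k\le n$, for some $c_0>0$. Put $\Gamma_k=\{y\in B:u_k(y)\ge c_0/A_n\}$. This set and its analogue for $u'$ cover $B$. Let $x\in B$, and let $\ell_*>0$ be a small constant that is fixed in Case 2.

**Case 1: $\ell_k>\ell_*$ for some $k\in[j,n)$.** By symmetry assume that $|\Gamma_k|\ge|B|/2$. Lemma 4.2 gives $\mathbb P_{n,x}(M_{k+1}\in B(x_0,2r))\ge c$. Lemma 5.1 with $\rho=3r$ then gives $\mathbb P_{n,x}(M_k\in\Gamma_k)\ge c$. Since $u_n(x)=\mathbb E_{n,x}u_k(M_k)$, the claim follows.

**Case 2: $\ell_k\le\ell_*$ for all $k\in[j,n)$.** Put $t_k=a_k/(A_n-A_j)$. These numbers sum to $1$, and $t_k\asymp\ell_k^2$. By symmetry assume that $\sum_kt_k|\Gamma_k|\ge|B|/2$. Put $\tilde\Gamma_k=\Gamma_k^{\ell_k}$ with $\eta_0=2^{-m-2}$. By (4.8), $\sum_kt_k|\tilde\Gamma_k|\ge|B|/4$.

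Split $[0,1]$ into consecutive intervals $I_{n-1},\dots,I_j$ of lengths $t_{n-1},\dots,t_j$. We change the time of $N$ so that level $k$ occupies exactly $I_k$:

- For $s\le-1$, use as clock $t_k/(2C_0\ell_k^2)$ times the trace of the quadratic variation on this level. This takes at most half of $I_k$.
- Run $s\in[-1,0]$ at constant speed through the remainder of $I_k$.

Call the resulting martingale $Z$. By (4.3) and (4.7), its diffusion matrix lies between $cI$ and $CI$ up to the *bad time*. This is the first time that $x(s)\notin B^*$ on some level with $s\in[-1,0]$.

We estimate the probability of a bad time. By (4.2) and the Burkholder-Davis-Gundy inequality, $x(s)-\theta$ and $y(s)-\theta$ have $L^4$-norm $O(\ell_k)$. By (5.2), the same holds successively for the suprema of $|z-\theta|$, $|y-\theta|$ and $|x-\theta|$ over $[-1,0]$. So a bad time occurs before $Z$ leaves $B(x_0,2r)$ with probability at most $C\sum_k\ell_k^4\le C\ell_*^2$.

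Continue $Z$ as a Brownian motion after the bad time, and apply Lemma 4.1 in $B(x_0,2r)$ to $\bigcup_kI_k\times\tilde\Gamma_k$. For the unmodified process this yields
$$
\sum_k\int_{I_k}\mathbb P_{n,x}(Z_t\in\tilde\Gamma_k)\,dt\ge c_1-C\ell_*^2,
$$
with $c_1>0$ independent of $\ell_*$.

For $t\in I_k$ we have $\mathbb E|Z_t-M_{k+1}|^2\le C\ell_k^2$. Choose $R$ so that $\mathbb P(|Z_t-M_{k+1}|>R\ell_k)\le c_1/4$. Then fix $\ell_*$ with $C\ell_*^2\le c_1/4$ and $(R+1)\ell_*\le r$. We obtain
$$
\sum_kt_k\,\mathbb P_{n,x}\big(\operatorname{dist}(M_{k+1},\tilde\Gamma_k)\le R\ell_k\big)\ge c_1/2 .
$$
On the $k$-th event, $\Gamma_k$ has density at least $c$ in $B(M_{k+1},(R+1)\ell_k)$. Lemma 5.1 therefore gives $\sum_kt_k\mathbb P_{n,x}(M_k\in\Gamma_k)\ge c$. Finally, $u_n(x)=\sum_kt_k\mathbb E_{n,x}u_k(M_k)\ge c/A_n$. ∎

## 6 Proofs: return from the boundary

### 6.1 Reaching the interior

**Proposition 6.1 [Hopf estimate].** Let $D_0$ be a convex $C^2$ domain with $B^*\subset D_0\subset D$, and put $d_0=\operatorname{dist}(\cdot,D_0^c)$. There is a $C=C(D_0)$, and for each $T$ there is a $c_T>0$, such that
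$$
\mathbb P_{n,x}(M_j\in B)\ge c_T\big[d_0(x)-Cd(x)A_j/A_n-C\delta_n\big]
$$
whenever $k_0\le j<n$ and $A_n/A_j\le T$.

*Proof.* Let $\varphi$ be the Minkowski gauge of $D_0$ about $x_0$. Outside $B(x_0,r/2)$ it is $C^2$ with $|\nabla\varphi|\ge c$. For $H$ large, $\psi=(e^{H(1-\varphi)}-1)_+$ therefore satisfies $S:\nabla^2\psi\ge0$ on $D_0\setminus B(x_0,r/2)$ for all $S\in\mathcal S$. Also $\psi\asymp d_0$.

Let $\tau$ be the time at which $N$ hits $\bar B(x_0,r/2)$. Stopping $\psi(N)$ at $\tau$ or on leaving $D_0$ gives
$$
\mathbb P(\tau<\infty)\ge cd_0(x)-C\delta_n .
$$

Suppose that $\tau$ occurs after $N$ has passed $M_j$. Then $|M_0-N_\tau|\ge r$ or $d(M_0)\ge r$. By (4.6), this has probability at most
$$
r^{-2}\,\mathbb E|M_0-M_j|^2+\delta_n/r\le Cd(x)A_j/A_n+C\delta_n .
$$
If $\tau$ occurs earlier, then Lemma 4.2 shows that $N$ stays within distance $r/2$ of $N_\tau$ until $M_j$ with conditional probability at least $c_T$. ∎

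On a smooth domain we can take $D_0=D$, and the bound is then of the same order as $v_n(x)$. Near a sharp corner this fails, and a different argument is needed.

### 6.2 Repulsion from corners

Put
$$
\varepsilon_k=A_k^{-1}+\sup\{\delta_l:A_l\ge\sqrt{A_k}\}.
$$
This sequence decreases to $0$. Under the hypothesis of (b), $\varepsilon_k\le CA_k^{-1/(2q)}$.

**Proposition 6.2 [Lyapunov inequality].** Assume (I). There are $\alpha\in(0,\frac14)$ and $C_*<\infty$ with the following property. For every $T$ there is a $T'$ such that each sufficiently large $j$ admits an $n$ with $T\le A_n/A_j\le T'$ and
$$
\frac{A_n}{A_j}\,\mathbb E_{n,x}\big[v_j(M_j)^{1-\alpha}\big]\le\tfrac12v_n(x)^{1-\alpha}+C_*v_n(x)+2T'\varepsilon_j^{1/2},\qquad x\in\bar D.\tag{6.1}
$$

We tilt the chain so that the direction $S_k$ becomes a bounded martingale. Near the boundary there are then two possibilities. Either this martingale uses up some of its finite variance, or the direction is nearly constant and a Hardy inequality pushes the chain inwards.

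**Step 1: The tilted chain.** For $x\in D$, let $\mathbb Q_{n,x}$ have density $g_0(M_0)/g_n(x)$ with respect to $\mathbb P_{n,x}$. Under $\mathbb Q$, the chain is Markov and stays in $D$. Moreover, $S_k(M_k)$ is a martingale with $|S_k|\le1$, and $1/g_k(M_k)$ is a supermartingale.

Independently of $M$, draw levels $n=l_0>l_1>\cdots$. Given $l_i$, choose $l_{i+1}=l$ with probability $a_l/A_{l_i}$, and remain at level $0$ once it is reached. Put $Y_i=(l_i,M_{l_i})$. For a state $Y=(k,y)$ write $v(Y)=v_k(y)$ and $S(Y)=S_k(y)$. To avoid dividing by zero, we read $A_0$ as $a_0$ in this subsection.

Since $\sum_{l<k}a_lA_l^{-1/2}\le CA_k^{1/2}$, Jensen's inequality gives
$$
\mathbb E^{\mathbb Q}\big[(A_{l_0}/A_{l_1})^{1/2}\big]\le C,\qquad
\mathbb E^{\mathbb Q}\big[(v(Y_0)/v(Y_1))^{1/2}\big]\le C.\tag{6.2}
$$

**Step 2: The limit chain.** Let $D'\ne\mathbb R^m$ be a non-empty open convex set with $D'+\mathcal C\subset D'$, where $\mathcal C$ is a circular cone with axis $\xi$. Let $\tau$ be the exit time from $D'$ of a Brownian motion $Z$ with covariance $\Sigma\in\mathcal S$. Put
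$$
\mathcal Gf(y)=\mathbb E_y\int_0^\tau f(Z_t)\,dt,\qquad G=\mathcal G1.
$$
By Harnack's inequality, $G$ is finite everywhere in $D'$ or nowhere in $D'$.

In the finite case, $\mathcal K=G^{-1}\mathcal G$ is a Markov kernel that is reversible for $G(y)\,dy$. Put $L=e^2$ and $\mathcal E=\{y\in D':G(y)\le L\}$. Let $\phi_i(y)$ be the probability that the first $i$ steps of the $\mathcal K$-chain from $y$ all land in $\mathcal E$.

**Lemma 6.3 [Escape].** If $0\in D'$ and $G(0)\le1$, then $\mathcal G(1_{\mathcal E}\phi_{J-1})(0)\le C_1J^{-3}$ for all $J\ge1$. The constant $C_1$ depends only on $m$, $\lambda$ and the aperture of $\mathcal C$.

*Proof.* Each line in direction $\xi$ meets $D'$ in a half-line, which we parametrise by $t>0$. Along it, $G$ is non-decreasing because $D'+t\xi\subset D'$. Also $G\ge\operatorname{dist}(\cdot,\partial D')^2\ge ct^2$. Thus $\int_0^tG\le tG\le CG^{3/2}$. For $f\in C_c^\infty(D')$, integration by parts along these lines and the Cauchy-Schwarz inequality give
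$$
\int Gf^2\le C\int G^{3/2}|f|\,|\partial_\xi f|,\qquad\text{hence}\qquad\int Gf^2\le C\int G^2|\nabla f|^2 .
$$
With $h=Gf$, the equation $\frac12\Sigma:\nabla^2G=-1$ gives
$$
\tfrac12\int\nabla h\cdot\Sigma\nabla h=\int Gf^2+\tfrac12\int G^2\,\nabla f\cdot\Sigma\nabla f\ge(1+c)\int h^2/G .
$$
Insert this into the variational formula $\int f\,\mathcal Gf=\sup_h\big[2\int fh-\frac12\int\nabla h\cdot\Sigma\nabla h\big]$. It follows that $\mathcal K$ has norm at most $(1+c)^{-1}$ on $L^2(G\,dy)$.

By the strong Markov property, $\mathcal G1_{\mathcal E}\le L$. The motion from $y$ travels a distance $J^2$ before $\tau$ with probability at most $G(y)J^{-4}$. So a given step has length above $J^2$ and lands in $\mathcal E$ with probability at most $LJ^{-4}$. Discarding all such steps costs at most $LJ^{-3}$.

It remains to bound $\mathcal Gf(0)$ for
$$
f=1_{\mathcal E\cap\bar B(0,J^2)}\,\mathcal K^{J-1}1_{\mathcal E\cap\bar B(0,J^3)}.
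$$
We have $0\le f\le1$, and the norm bound gives $\int Gf^2\le Ce^{-cJ}$. The set $\{G\le t^2\}\cap B(0,J^2)$ has volume at most $CtJ^{2m}$. Splitting the integral over this set and its complement, with $t$ exponentially small in $J$, gives $\int f\le Ce^{-cJ}$ with new constants.

Finally, split the time integral defining $\mathcal Gf(0)$ at $J^{-3}$ and $J^3$. The Gaussian density bound yields
$$
\mathcal Gf(0)\le J^{-3}+CJ^{3+3m/2}\int f+L\,\mathbb P_0(\tau>J^3)\le CJ^{-3}.\qquad∎
$$

**Step 3: Blow-up.** From now on $C_1$ refers to the following aperture. For each $x\in D$ near $\partial D$, the convex hull of $x$ and $B^*$ lies in $D$, and it coincides near $x$ with a cone whose aperture is bounded below.

**Lemma 6.4 [Nearly constant direction forces escape].** For every $J$ there is an $\eta>0$ such that, if
$$
\varepsilon_{l_0}\le v(Y_0)\le\eta\qquad\text{and}\qquad\mathbb E^{\mathbb Q}|S(Y_{J+1})-S(Y_0)|^2\le\eta,
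$$
then $\mathbb Q\big(v(Y_i)\le Lv(Y_0)\text{ for all }i\le J\big)\le2C_1J^{-3}$.

*Proof.* Suppose that this fails along a sequence of initial states $(n,x)$ with $\eta\to0$. Then $n\to\infty$. We suppress the index of the sequence.

Centre space at $x$ and rescale it by $v(Y_0)^{1/2}$, so that $v(Y_0)=1$. In these units $\delta_k\to0$ whenever $A_k/A_n$ stays bounded away from $0$. By (4.6), the boundary stays within distance $2$ of the origin. Along a subsequence, $S(Y_0)\to\Sigma$, and the rescaled domains converge locally to a set $D'$ as in Step 2, with $0\in\bar D'$.

Call a sequence of states $(k,y)$ *convergent* if:

- $y\to\bar y\in\bar D'$;
- $v=v_k(y)\le L$ and $v\to\bar v>0$;
- $A_k/A_n$ stays bounded away from $0$;
- $\mathbb E^{\mathbb Q}_{k,y}|S(Y_1)-\Sigma|\to0$.

We prove two facts about such sequences.

*(i) $G(\bar y)\le\bar v$.* Run $N$ from $(k,y)$ with the clock $\operatorname{tr}\langle N\rangle$. This gives a martingale $\tilde N$ with lifetime $\zeta$, where $\mathbb E\zeta=v$. By (4.5),
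$$
\mathbb E\int\big|d\langle N\rangle-\Sigma\,d\operatorname{tr}\langle N\rangle\big|=v\,\mathbb E^{\mathbb Q}_{k,y}|S(Y_1)-\Sigma|\to0 .
$$
Continue $\tilde N$ after $\zeta$ as a Brownian motion with covariance $\Sigma$. Then it converges in law to $Z$ started at $\bar y$. In any joint limit with $\zeta$, the path stays in $\bar D'$ up to $\zeta$. It is on $\partial D'$ at time $\zeta$, because $\delta_k\to0$. Brownian motion leaves $\bar D'$ immediately after hitting $\partial D'$, so $\zeta$ converges jointly to $\tau$. Fatou's lemma gives (i).

*(ii) On the event $\{v(Y_1)\le L\}$, the position of $Y_1$ and $1/v(Y_1)$ are tight. Every limit of the law of the position on this event is at most $\mathcal G(\bar y,\cdot)/\bar v$.*

Draw $(l,s)$ with probability $b_lp(-s)^2ds/A_k$, independently of $\mathbb P_{k,y}$, and call the product measure $\mathbb P'$. By (4.5), $Y_1$ has the law of $(l,x(s))$ under $\mathbb P'$ weighted by $A_kg_l(x(s))/v$. This weighted measure is $v^{-1}\mathbb E\int(\cdot)\,d\operatorname{tr}\langle N\rangle$.

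The levels with $A_l<tA_k$ carry weighted mass at most $t+o(1)$. On the other levels the weight is at most $v(Y_1)/(tv)$. This shows that $1/v(Y_1)$ is tight. It also shows that, on $\{v(Y_1)\le L\}$, events of small $\mathbb P'$-probability have small weighted mass. We apply this to three events, using
$$
\mathbb P'(|x(s)-y|>R)\le\frac L{R^2},\qquad\mathbb P'(\zeta>R)\le\frac LR,\qquad
\mathbb P'(|x(s)-N_s|>t)\le\frac{4L}{t^2}\max_{l<k}\frac{a_l}{A_k}.
$$
The last bound tends to $0$ by (I). The first bound gives tightness of the position. The other two give, for continuous compactly supported $f\ge0$,
$$
\limsup\mathbb E^{\mathbb Q}_{k,y}[f(Y_1);\,v(Y_1)\le L]\le\sup_R\limsup\frac1v\,\mathbb E\int_0^{\zeta\wedge R}f(\tilde N_t)\,dt\le\frac{\mathcal Gf(\bar y)}{\bar v}.
$$
This proves (ii).

The initial states form a convergent sequence. If $0\in\partial D'$, then (ii) shows that $\mathbb Q(v(Y_1)\le L)\to0$, which is a contradiction. So $0\in D'$, and $G(0)\le1$ by (i).

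We now prove by induction on $i\ge1$ that every convergent sequence with $\mathbb E^{\mathbb Q}_{k,y}|S(Y_{i+1})-\Sigma|\to0$ satisfies
$$
\limsup\mathbb Q_{k,y}\big(v(Y_1),\dots,v(Y_i)\le L\big)\le\mathcal G(1_{\mathcal E}\phi_{i-1})(\bar y)/\bar v .\tag{6.3}
$$
By (i), the right side is at most $\phi_i(\bar y)$ when $\bar y\in D'$.

Pass to a subsequence and apply Skorohod's representation on $\{v(Y_1)\le L\}$. Apply it jointly to the position, the value of $v$, the level ratio, and the conditional expectation of $|S(Y_{i+1})-\Sigma|$ given $Y_1$. By (ii) and the martingale property of $S$, the states $Y_1$ almost surely form a convergent sequence that satisfies the hypothesis for $i-1$. Their limiting position lies in $D'$ by (ii), and hence in $\mathcal E$ by (i). The reverse Fatou lemma and (ii) now give (6.3).

For the initial states, (6.3) with $i=J$ and Lemma 6.3 give the bound $C_1J^{-3}$. This is a contradiction. ∎

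**Step 4: Drift.** Call $Y_0$ *admissible* if $\varepsilon_{l_0}\le v(Y_0)\le\eta$, with $J$ and $\eta$ as in Lemma 6.4. For admissible $Y_0$ define a stopping time $\sigma$ as follows.

- If $\mathbb E^{\mathbb Q}|S(Y_{J+1})-S(Y_0)|^2\le\eta$, let $\sigma$ be the first $i\le J$ with $v(Y_i)>Lv(Y_0)$. Put $\sigma=J$ if there is no such $i$.
- Otherwise put $\sigma=J+1$.

Let $X=\log(v(Y_\sigma)/v(Y_0))$. By (6.2), $\mathbb E^{\mathbb Q}e^{-X/2}\le C^{J+1}$. In the first case, $X>2$ outside an event of probability at most $2C_1J^{-3}$. By Jensen's inequality, that event contributes $O(J^{-2})$ to the mean of the negative part of $X$. We can therefore fix $J$, and with it $\eta$, so that $\mathbb E^{\mathbb Q}[X\wedge2]\ge1$ in the first case.

In both cases $|S(Y_i)|^2$ is a submartingale. In the second case its mean increases by at least $\eta$ up to time $\sigma$, while $\mathbb E^{\mathbb Q}[X\wedge2]\ge-C$. So for $H$ large and then $\kappa_0>0$ small, the variable
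$$
\Delta=X\wedge2+H\big(|S(Y_\sigma)|^2-|S(Y_0)|^2\big)-\kappa_0\log(A_{l_0}/A_{l_\sigma})
$$
has mean at least $\frac12$ in both cases.

The variable $\Delta$ is bounded above, and by (6.2) we have $\mathbb E^{\mathbb Q}e^{-\Delta/4}\le C$. Hence $\mathbb E^{\mathbb Q}e^{-\alpha\Delta}\le1-\alpha/4$ for a small $\alpha\in(0,\frac14)$. Put $\Psi=v^{-\alpha}e^{-\alpha H|S|^2}$ and $\kappa_1=\alpha\kappa_0\le\frac14$. For admissible $Y_0$ we obtain
$$
\mathbb E^{\mathbb Q}\big[A_{l_\sigma}^{-\kappa_1}\Psi(Y_\sigma)\big]\le(1-\alpha/4)\,A_{l_0}^{-\kappa_1}\Psi(Y_0).\tag{6.4}
$$

**Step 5: Proof of Proposition 6.2.** Fix $j\ge1$ and put $U(k,y)=\mathbb E^{\mathbb Q}_{k,y}[v_j(M_j)^{-\alpha}]$ for $k\ge j$. Since $1/g_k(M_k)$ is a supermartingale,
$$
U(k,y)\le(A_k/A_j)^\alpha v_k(y)^{-\alpha}.\tag{6.5}
$$
We claim that there is a $C_2$, independent of $T_0$, such that for $A_k/A_j\le2T_0$,
$$
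U(k,y)\le C_2\Big(\frac{A_j}{A_k}\Big)^{\kappa_1}\Psi(k,y)+\Big(\frac{2T_0}\eta\Big)^\alpha+\frac{\varepsilon_j^{1-\alpha}}{A_jg_k(y)}.\tag{6.6}
$$
For $k=j$ this is clear once $C_2\ge e^{\alpha H}$. If $v_k(y)>\eta$ or $v_k(y)<\varepsilon_k$, then (6.5) is bounded by the second or the third term, respectively.

For admissible states we use induction on $k$ and write
$$
U(k,y)=\mathbb E^{\mathbb Q}[U(Y_\sigma);\,l_\sigma\ge j]+\mathbb E^{\mathbb Q}[v_j(M_j)^{-\alpha};\,l_\sigma<j].
$$
The event $\{l_\sigma<j\}$ is contained in $\{l_{J+1}<j\}$. The latter is independent of $M$ and has probability at most $C(A_j/A_k)^{1/2}$, by (6.2). So, by (6.5), the second expectation is at most $C(A_j/A_k)^{\kappa_1}\Psi(k,y)$. In the first expectation, use the induction hypothesis, (6.4) and the supermartingale $1/g$. This gives (6.6) once $C_2\alpha/4\ge C$.

Fix $T_0\ge2$ with $C_2T_0^{-\kappa_1}\le\frac12$, and multiply (6.6) by $g_k(y)$. For $T_0\le A_k/A_j\le2T_0$ we get
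$$
\mathbb E_{k,y}\Big[\frac{v_j(M_j)^{1-\alpha}}{A_j}\Big]\le\frac12\,\frac{v_k(y)^{1-\alpha}}{A_k}+\Big(\frac{2T_0}\eta\Big)^\alpha g_k(y)+\frac{\varepsilon_j^{1-\alpha}}{A_j}.
$$
On $\partial D$ this is trivial, because the chain does not move there. By (I), such a level $k$ exists for every large $j$.

Iterate the inequality over enough consecutive windows to reach a ratio of at least $T$. Since $(g_k)$ and constants are solutions, we obtain (6.1) with $C_*=2(2T_0/\eta)^\alpha$. ∎

## 7 Proofs: orbit of the renormalisation transformation

### 7.1 Contraction

**Proposition 7.1 [One window].** Under (I) or (II) there are $\chi<1$, $T'<\infty$ and functions $\Phi_k$ with $v_k\le\Phi_k\le C$ such that the following holds. Each $j\ge k_0$ admits an $n$ with $2\le A_n/A_j\le T'$ such that every solution $F$ from level $j$ with $A_j|F_j|\le\Phi_j$ satisfies
$$
A_n|F_n-sg_n|\le\chi\Phi_n+C\varepsilon_j^{1/2}\qquad\text{on }\bar D
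$$
for some $s\in[-1,1]$.

*Proof.* Let $U$ be the solution with $U_j=\Phi_j/A_j$. Then $u=(U+F)/2$ and $u'=(U-F)/2$ are non-negative solutions with $u+u'\ge g$. Choose $j'$ with $2\le A_{j'}/A_j\le2\Lambda$. By Proposition 5.2, and after replacing $F$ by $-F$ if necessary, $u_{j'}\ge c/A_{j'}$ on $B$.

*Case (II).* Take $\Phi_k=v_k$, so that $U=g$. Choose $n$ with $T\le A_n/A_{j'}\le\Lambda T$, where $T$ is a large constant. Proposition 6.1 with $D_0=D$, together with (4.6), gives $A_nu_n\ge sv_n-C\delta_j$ for a constant $s\in(0,1)$. Hence
$$
(2s-1)v_n-C\delta_j\le A_nF_n\le v_n .
$$
This is the claim with $\chi=1-s$.

*Case (I).* By (4.6), the sets $\{v_n^\alpha\ge1/(16C_*)\}$ lie in a fixed compact set $D_1\subset D$. Choose a convex $C^2$ domain $D_0\subset D$ that contains $D_1$ and $B^*$. Take $n$ from Proposition 6.2, with $T$ so large that the bracket in Proposition 6.1, for the levels $j'$ and $n$, is bounded below on $D_1$ for large $j$. Then $u_n\ge sg_n$ on $D_1$, for a constant $s\in(0,1)$ that does not depend on the choice of $\Phi_j\ge v_j$.

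Now take $\Phi_k=v_k+\gamma v_k^{1-\alpha}$ with $\gamma=s/(2C_*)$. By (6.1),
$$
A_nU_n\le(1+s/2)v_n+\tfrac12\gamma v_n^{1-\alpha}+C\varepsilon_j^{1/2}.
$$
On $D_1$ we have $|F_n-sg_n|\le U_n-sg_n$. Off $D_1$ we have $|F_n-sg_n|\le U_n+sg_n$ and $2sv_n\le\frac14\gamma v_n^{1-\alpha}$. In both cases
$$
A_n|F_n-sg_n|\le(1-s/2)v_n+\tfrac34\gamma v_n^{1-\alpha}+C\varepsilon_j^{1/2}.
$$
This is the claim with $\chi=\max(1-s/2,\frac34)$. ∎

Let $F$ be an entry of $w$, and iterate Proposition 7.1 along levels $j=n_0<n_1<\cdots$. We obtain numbers $s_i$ with $s_0=0$ and $|s_{i+1}-s_i|\le\chi^i$ such that
$$
|F_{n_i}-s_ig_{n_i}|\le\chi^i\,\frac{\Phi_{n_i}}{A_{n_i}}+\frac{C\varepsilon_j^{1/2}}{A_j}\sum_{l<i}\chi^l .
$$
For the induction step, split $F_{n_i}-s_ig_{n_i}$ into two functions bounded by the two terms on the right. Apply the proposition to the first. The bound on the second persists, because the kernels $P_k$ are Markov.

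Let $S^j$ be the matrix formed by the limits $\lim_is_i$. There is then a $\kappa_2\in(0,1)$ such that
$$
\|A_k(w_k-g_kS^j)\|_\infty\le C(A_j/A_k)^{\kappa_2}+C\varepsilon_j^{1/2}A_k/A_j,\qquad k\ge j .
$$
Put $\Sigma_n=S_n(x_0)\in\mathcal S$, and recall that $v_n(x_0)\ge c$. Evaluating the last bound at $x_0$ lets us replace $S^j$ by $\Sigma_n$. For $k_0\le j\le k\le n$ this gives
$$
|\Sigma_k-\Sigma_n|+\|A_k(w_k-g_k\Sigma_n)\|_\infty\le C\Big(\frac{A_j}{A_k}\Big)^{\kappa_2}+C\varepsilon_j^{1/2}\frac{A_n}{A_j}.\tag{7.1}
$$

### 7.2 Identification of the limit

For $\Sigma\in\mathcal S$ put
$$
R_n(\Sigma)=\sup_x\sum_{k<n}a_k\,\mathbb E_{n,x}|w_k-g_k\Sigma|(M_k).
$$
Note that $\|A_n(w_n-g_n\Sigma)\|_\infty\le R_n(\Sigma)\le C$, and that $R_n$ is Lipschitz in $\Sigma$, uniformly in $n$. By Itô's formula and (4.5), for $f\in C^2(\bar D)$,
$$
\Big|\mathbb E_{n,x}f(M_0)-f(x)-\tfrac12\mathbb E_{n,x}\!\int\Sigma:\nabla^2f(N)\,d\operatorname{tr}\langle N\rangle\Big|\le\|\nabla^2f\|_\infty R_n(\Sigma).\tag{7.2}
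$$

By (4.4), $0\le G_\Sigma\le Cd$. Interior estimates then give $|\nabla G_\Sigma|\le C$ and $|\nabla^2G_\Sigma|\le Cd^{-2}$, uniformly over $\mathcal S$. Apply (7.2) to $f=G_\Sigma(x_0+(1-t)(\cdot-x_0))$. This function satisfies
$$
\tfrac12\Sigma:\nabla^2f=-(1-t)^2,\qquad\|f-G_\Sigma\|_\infty\le Ct,\qquad\|\nabla^2f\|_\infty\le Ct^{-2}.
$$
Hence $\|v_n-G_\Sigma\|_\infty\le C(t+\delta_n+t^{-2}R_n(\Sigma))$. Optimising over $t$ gives
$$
\|A_nw_n-G_\Sigma\Sigma\|_\infty\le C\big(\delta_n+R_n(\Sigma)^{1/3}\big).\tag{7.3}
$$

*Proof of Theorem 3.1.* Let $0<t<\eta<1$, and let $j$ be the first level with $A_j\ge tA_n$. The levels with $A_k<\eta A_n$ contribute at most $C\eta$ to $R_n(\Sigma_n)$. For the other levels we use (7.1) and $\sum a_k/A_k\le1/\eta$. For large $n$ this gives
$$
R_n(\Sigma_n)\le C\eta+C\eta^{-1}\big[(t/\eta)^{\kappa_2}+\varepsilon_j^{1/2}/t\big].\tag{7.4}
$$

(a) Let $n\to\infty$, then $t\downarrow0$, and then $\eta\downarrow0$. This shows that $R_n(\Sigma_n)\to0$, and (7.3) gives the first claim.

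For the second claim it suffices to consider subsequences along which $\Sigma_n\to\Sigma$, so that $R_n(\Sigma)\to0$. Convex domains are regular for the Dirichlet problem, so $h=H_\Sigma f$ is continuous on $\bar D$. Applying (7.2) to dilations of $h$ gives $\mathbb E_{n,x}h(M_0)\to h(x)$ uniformly. Since $f-h$ vanishes on $\partial D$ and $\delta_n\to0$, also $\mathbb E_{n,x}f(M_0)\to h(x)$ uniformly. The same computation, for Brownian motion with covariance $\Sigma_n$, gives $H_{\Sigma_n}f\to h$ uniformly.

(b) Now $\varepsilon_j^{1/2}\le CA_j^{-1/(4q)}$. Take $t=A_n^{-\nu}$ with $\nu>0$ small, and $\eta=t^{\kappa_2/3}$. Then (7.4) gives $R_n(\Sigma_n)\le CA_n^{-\kappa}$ for some $\kappa>0$.

With the same $j$, (7.1) gives $|\Sigma_k-\Sigma_n|\le CA_n^{-\kappa}$ whenever $1\le A_n/A_k\le2\Lambda$, after decreasing $\kappa$. Summing along a geometric sequence of scales shows that $\Sigma_n$ converges to some $\Sigma\in\mathcal S$, with $|\Sigma_n-\Sigma|\le CA_n^{-\kappa}$. Hence $R_n(\Sigma)\le CA_n^{-\kappa}$. Now (7.3) and the argument for (a) finish the proof. ∎

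### 7.3 Cluster process and fixed shapes

*Proof of Corollary 3.2.* Consider a bounded time interval. The step from $M_{k+1}$ to $M_k$ takes time $\log(A_{k+1}/A_k)\sim a_k/A_{k+1}$. It has conditional mean $0$ and conditional fourth moment $O(\ell_k^4)$. By Theorem 3.1(b), its conditional covariance is
$$
\frac{a_k}{A_{k+1}}\big(G_\Sigma(M_{k+1})\Sigma+o(1)\big),
$$
with a uniform error term. So the processes are tight, and every limit point is a continuous martingale $X$ in $\bar D$ with $d\langle X\rangle=G_\Sigma(X)\Sigma\,dt$.

Its law is unique up to the hitting time of $\partial D$, since $G_\Sigma$ is smooth and positive in $D$. Afterwards, the distance to a supporting hyperplane is a non-negative martingale started at $0$, and hence vanishes. Since $\Sigma$ is positive definite, $X$ stays constant from then on. ∎

*Proof of Corollary 3.3.* Let $w_k=\gamma G_\Sigma\Sigma$. Apply Itô's formula on level $k$ to dilations of $G_\Sigma$, and remove the dilation. This gives $P_kG_\Sigma=G_\Sigma-a_k\gamma P_kG_\Sigma$, which is the first claim.

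Conversely, suppose that the parameters $(E,c,K,e)$ map $w$ to $\nu w$. Then $\nu>0$ by Proposition 2.2. Multiplying $c$, $e$ and $w$ by the same factor only rescales time in (2.1). So $w_k=\nu^kw$ is an orbit for the parameters $(E,\nu^kc,K,\nu^ke)$, with $a_k=\nu^{-k}a_0$.

By (4.4), $A_n\nu^n$ is bounded, which forces $\nu<1$. Hence (2.3) holds, and $A_n\nu^n$ has a positive limit. The matrices $\Sigma_n=S_n(x_0)$ do not depend on $n$, so Theorem 3.1(a) shows that $w$ is a multiple of some $G_\Sigma\Sigma$. ∎
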